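\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{eg}[defn]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\numberwithin{equation}{section}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}

\begin{document}
\title{$M$-ideals of compact operators need not be ball proximinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we re-examine the theorem of Jayanarayanan and Siju which asserts that $\K(X)$ is ball proximinal in $\B(X)$ whenever it is an $M$-ideal there. We show that this assertion is false: it fails for $X=\ell_p$ whenever $1<p<\infty$ and $p\neq2$. We give short proofs of the parts that are true. These are the formula $d(T,B_{\K(X)})=\max\{\|T\|-1,\|T\|_e\}$, the existence of a best approximation when $\|T\|<1+\|T\|_e$, and the whole assertion for Hilbert spaces. The condition $\|T\|<1+\|T\|_e$ is sharp.
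\end{abstract}
\maketitle

\section{Introduction}

A bounded operator can have a nearest compact operator and yet have no nearest compact contraction. The present article is about when this happens for spaces on which the compact operators form an $M$-ideal.

Scalars may be real or complex. We write $B_X$ for the closed unit ball of a Banach space $X$, and $\B(X)$ and $\K(X)$ for the spaces of bounded and of compact operators on $X$. The essential norm of $T\in\B(X)$ is $\|T\|_e=d(T,\K(X))$. We need two definitions.

\begin{defn}[\cite{BLR}]
A \emph{best approximation} to $x\in X$ from a set $C\subseteq X$ is a point $y\in C$ with $\|x-y\|=d(x,C)$. A closed subspace $J$ of $X$ is \emph{ball proximinal} if every $x\in X$ has a best approximation from $B_J$.
\end{defn}

\begin{defn}[\cite{HWW}]
A closed subspace $J$ of $X$ is an \emph{$M$-ideal} if there is a linear projection $P$ of $X^*$ onto $J^\perp$ with $\|f\|=\|Pf\|+\|f-Pf\|$ for all $f\in X^*$. A Banach space is \emph{$M$-embedded} if it is an $M$-ideal in its bidual.
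\end{defn}

For $1<p<\infty$, the space $\K(\ell_p)$ is an $M$-ideal in $\B(\ell_p)$, and $\B(\ell_p)$ is canonically its bidual \cite[Section~VI.4]{HWW}. This is the only result of $M$-ideal theory that we use.

Holmes and Kripke \cite{HK} showed that every Hilbert space operator has a nearest compact operator. More generally, best approximations from an $M$-ideal always exist \cite[Section~II.1]{HWW}. For the unit ball of an $M$-ideal this is no longer so, by an example of Jayanarayanan and Paul \cite{JP}. Using a variant of the basic inequality of \cite{ABJS,W}, Jayanarayanan and Siju stated the following as their main theorem.

\medskip
\noindent\textbf{Assertion} (\cite[Theorem~3.3]{JS}). \emph{Whenever $\K(X)$ is an $M$-ideal in $\B(X)$, every $T\in\B(X)$ satisfies}
\begin{enumerate}
\item[(A)] $d(T,B_{\K(X)})=\max\{\|T\|-1,\|T\|_e\}$, \emph{and}
\item[(B)] \emph{$T$ has a best approximation from $B_{\K(X)}$.}
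\end{enumerate}
\medskip

We do not prove this assertion at full strength, because \textbf{part (B) is false}. Example~\ref{four} is an explicit counterexample on $\ell_4$, and it can be read independently of the rest of the article. Remark~\ref{error} locates the error in the proof in \cite{JS}. We prove (A) in full, and we determine exactly for which values of $\|T\|$ and $\|T\|_e$ statement (B) is valid.

In Section~\ref{hilbert}, we obtain (A) and (B) for Hilbert spaces by truncating the polar decomposition. This standard device replaces the case analysis of \cite[Theorem~2.1]{JS}.

In Section~\ref{mideal}, we prove (A) for an arbitrary $M$-ideal by one application of the Hahn--Banach theorem. We deduce (B) when $\|T\|<1+\|T\|_e$. No nets, local reflexivity or basic inequality are needed. The ideas in that section are classical. Lemma~\ref{dist} is a form of Yost's $1\frac12$-ball property of $M$-ideals \cite{Y}, and Theorem~\ref{main} also follows from Godini's characterization of that property \cite{G}. The iteration is the one usually used to prove that $M$-ideals are proximinal \cite[Section~II.1]{HWW}. For another argument that works directly from the definition of an $M$-ideal, see \cite{IL}.

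In Section~\ref{failure}, we show that (B) fails on $\ell_p$, $1<p<\infty$, $p\ne2$, for every pair of values with $0<\|T\|_e\le\|T\|-1$. It follows that $M$-embedded spaces need not be ball proximinal in their biduals, contrary to \cite[Theorem~3.6]{JS}. The counterexamples are multiples of extreme contractions. That a multiple of an extreme point has a unique nearest point in the unit ball was observed in \cite[Theorem~2.2]{JS}. Extreme contractions on $\ell_p$, and the use of norming vectors to recognize them, were studied by Grz\k{a}\'slewicz \cite{Gr} and Kan \cite{K1,K2}. What we add is a family of extreme contractions with essential norm strictly between $0$ and $1$. We have not found these examples, or a correction to \cite{JS}, in the literature.

Two elementary estimates will be used repeatedly. For any subspace $J$ of $X$, the triangle inequality gives
\begin{equation}\label{lower}
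d(x,\rho B_J)\ge\max\{\|x\|-\rho,\ d(x,J)\}\qquad(x\in X,\ \rho\ge0).
\end{equation}
Since compact operators send weakly null sequences to norm null sequences,
\begin{equation}\label{ess}
\|T\|_e\ge\limsup_n\|Tx_n\|\quad\text{for every weakly null sequence $(x_n)$ in $B_X$.}
\end{equation}

\section{Ball proximinality of compact operators on Hilbert space}\label{hilbert}

In this section, we write down a best approximation explicitly. We use the notation $t_+=\max\{t,0\}$.

\begin{thm}\label{H}
Let $H$ be a Hilbert space, let $T\in\B(H)$ have polar decomposition $T=U|T|$, and put $r=\max\{\|T\|-1,\|T\|_e\}$. Then $d(T,B_{\K(H)})=r$, and $K=U(|T|-r)_+$ is a best approximation to $T$ from $B_{\K(H)}$.
\end{thm}

\begin{proof}
Let $\varepsilon>0$, and let $E$ be the spectral projection of $|T|$ for $[r+\varepsilon,\infty)$. On the range of $E$ we have $\|Tx\|\ge(r+\varepsilon)\|x\|$. By \eqref{ess}, this range contains no infinite orthonormal sequence, so $E$ has finite rank. Since $\|K-KE\|\le\varepsilon$ and $\varepsilon$ is arbitrary, $K$ is compact. The functional calculus gives $\|K\|\le(\|T\|-r)_+\le1$ and $\|T-K\|\le\|\min\{|T|,r\}\|\le r$. Now apply \eqref{lower}.
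\end{proof}

\begin{rmk}
If $T$ is self-adjoint, then $K=f(T)$ with $f(t)=\operatorname{sgn}(t)(|t|-r)_+$. So $K$ is self-adjoint, and it is positive if $T$ is. This recovers \cite[Corollary~3.5]{JS} without using the Assertion.
\end{rmk}

\section{Best approximation from the unit ball of an $M$-ideal}\label{mideal}

In this section, we prove the valid part of the Assertion. We begin by showing that \eqref{lower} is an equality for $M$-ideals.

\begin{lem}\label{dist}
Let $J$ be an $M$-ideal in a Banach space $X$. Then
\[
d(x,\rho B_J)=\max\{\|x\|-\rho,\ d(x,J)\}\qquad(x\in X,\ \rho\ge0).
\]
\end{lem}

\begin{proof}
Let $\delta=d(x,\rho B_J)$. By \eqref{lower}, only an upper bound for $\delta$ is needed, and we may assume $\delta>0$. Separating $\rho B_J$ from the open ball of radius $\delta$ about $x$, we get $f\in X^*$ with $\|f\|=1$ and
\[
\delta\le\operatorname{Re}f(x)-\rho\|f|_J\|.
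\]
Write $f=g+h$ with $h=Pf\in J^\perp$, so that $\|g\|+\|h\|=1$. For $k\in J^\perp$ we have $\|f-k\|=\|g\|+\|h-k\|$. Hence $\|f|_J\|=d(f,J^\perp)=\|g\|$. Also $|h(x)|\le\|h\|\,d(x,J)$. Therefore
\[
\delta\le\|g\|\,(\|x\|-\rho)+\|h\|\,d(x,J)\le\max\{\|x\|-\rho,\ d(x,J)\}.\qedhere
\]
\end{proof}

We now come to the main result of this section.

\begin{thm}\label{main}
Let $J$ be an $M$-ideal in a Banach space $X$, let $x\in X$, and put $r=\max\{\|x\|-1,d(x,J)\}$. Then the following hold.
\begin{enumerate}
\item $d(x,B_J)=r$.
\item For every $\varepsilon>0$ there is $y\in J$ with $\|x-y\|\le r$ and $\|y\|\le\|x\|-r+\varepsilon\le1+\varepsilon$.
\item If $\|x\|<1+d(x,J)$ or $x\in J$, then $x$ has a best approximation from $B_J$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) This is Lemma~\ref{dist} with $\rho=1$.

(2) Put $x_0=x$. Given $x_n\in x+J$, let $\rho_n=(\|x_n\|-r)_+$. By Lemma~\ref{dist}, $d(x_n,\rho_nB_J)\le r$. So we can choose $y_n\in\rho_nB_J$ such that $x_{n+1}=x_n-y_n$ has norm at most $r+2^{-n-1}\varepsilon$. Then $\rho_0=\|x\|-r$, and $\rho_n\le2^{-n}\varepsilon$ for $n\ge1$. Hence $y=\sum_{n\ge0}y_n$ converges in $J$, with $\|y\|\le\|x\|-r+\varepsilon$ and $\|x-y\|=\lim_n\|x_n\|\le r$.

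(3) If $\|x\|<1+d(x,J)$, apply (2) with $\varepsilon=1+r-\|x\|>0$. If $x\in J$, take $x/\max\{1,\|x\|\}$.
\end{proof}

Taking $J=\K(X)$ inside $\B(X)$, we obtain the corrected form of the Assertion.

\begin{cor}\label{corrected}
Suppose that $\K(X)$ is an $M$-ideal in $\B(X)$, and let $T\in\B(X)$. Then
\[
d(T,B_{\K(X)})=\max\{\|T\|-1,\|T\|_e\}.
\]
The distance is attained if $\|T\|<1+\|T\|_e$ or if $T$ is compact.
\end{cor}

Theorem~\ref{main} applies equally to an $M$-embedded space inside its bidual. So the distance formula in \cite[Theorem~3.6]{JS} is also correct.

\section{Failure of ball proximinality of compact operators on $\ell_p$}\label{failure}

In this section, we show that (B) can fail in every case left open by Corollary~\ref{corrected}. We index the coordinates of $\ell_p$ by $n\ge0$ and denote the unit vectors by $e_n$.

\begin{lem}\label{extreme}
Let $1<p<\infty$, $p\neq2$, and $0<\theta<1$. Then $B_{\B(\ell_p)}$ has an extreme point $A$ with $\|A\|=1$ and $\|A\|_e=\theta$.
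\end{lem}

\begin{proof}
If $1/p+1/q=1$, taking adjoints is a linear isometry of $\B(\ell_p)$ onto $\B(\ell_q)$ which maps $\K(\ell_p)$ onto $\K(\ell_q)$. So we may assume $p>2$.

Put $w=2^{-1/p}\theta$. On the scalar field, consider the even continuous function
\[
\varphi(t)=|1+wt|^p+|1-wt|^p-|t|^p.
\]
As $|t|\to\infty$, we have $\varphi(t)/|t|^p\to\theta^p-1<0$. Thus $\varphi$ attains a maximum $M$ at some point $\tau$. Since $p>2$, we have $\varphi(t)=2+p(p-1)w^2t^2+o(t^2)$ for real $t\to0$. Hence $M>2=\varphi(0)$ and $\tau\ne0$. By homogeneity,
\begin{equation}\label{scalar}
|s+wt|^p+|s-wt|^p\le M|s|^p+|t|^p\quad\text{for all scalars $s,t$},
\end{equation}
with equality when $t=\pm\tau s$. (For $s=0$, the inequality follows from $2w^p<1$.)

Choose $c_n>0$, $n\geq1$, with $M\sum_{n\ge1}c_n^p=1$, and define
\[
Ax=(c_1x_0+wx_1,\ c_1x_0-wx_1,\ c_2x_0+wx_2,\ c_2x_0-wx_2,\ \dots).
\]
Summing \eqref{scalar} over the pairs of coordinates gives
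\[
\|Ax\|^p\le\sum_{n\ge1}\bigl(Mc_n^p|x_0|^p+|x_n|^p\bigr)=\|x\|^p.
\]
Equality holds for the vectors
\[
u=(1,\tau c_1,\tau c_2,\dots)\qquad\text{and}\qquad u-2\tau c_ne_n\quad(n\ge1).
\]
So $\|A\|=1$. Since $\tau c_n\neq0$, the closed linear span of these vectors contains $e_n$ for every $n\ge1$. It therefore contains $e_0$ too, and is all of $\ell_p$.

Suppose that $A=\lambda R+(1-\lambda)S$, where $0<\lambda<1$ and $\|R\|,\|S\|\le1$. If $\|Ax\|=\|x\|$, then strict convexity of $\ell_p$ forces $Rx=Sx=Ax$. Such vectors $x$ span a dense subspace, so $R=S=A$. Thus $A$ is extreme.

Finally, $\|Ax\|=\theta\|x\|$ whenever $x_0=0$. Subtracting the rank one operator $x\mapsto x_0Ae_0$ from $A$ shows that $\|A\|_e\le\theta$. Applying \eqref{ess} to $(e_n)_{n\ge1}$ shows that $\|A\|_e\ge\theta$.
\end{proof}

\begin{thm}\label{counter}
Let $1<p<\infty$, $p\ne2$, and let $0<b\le a-1$. Then there is $T\in\B(\ell_p)$ with $\|T\|=a$ and $\|T\|_e=b$ which has no best approximation from $B_{\K(\ell_p)}$.
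\end{thm}

\begin{proof}
Take $A$ from Lemma~\ref{extreme} with $\theta=b/a$, and put $T=aA$. By Corollary~\ref{corrected}, $d(T,B_{\K(\ell_p)})=a-1$. If $K\in B_{\K(\ell_p)}$ attained this distance, then
\[
A=\frac1a\,K+\frac{a-1}{a}\cdot\frac{T-K}{a-1}
\]
would be a proper convex combination of two contractions. As $A$ is extreme, this gives $A=K$. That is impossible, since $\|A\|_e>0$.
\end{proof}

Combining Theorems~\ref{H} and \ref{counter} with $\K(\ell_p)^{**}=\B(\ell_p)$, we get the following.

\begin{cor}
Let $1<p<\infty$. Then $\K(\ell_p)$ is ball proximinal in $\B(\ell_p)$ if and only if $p=2$. In particular, neither $M$-ideals of compact operators nor $M$-embedded spaces (in their biduals) need be ball proximinal.
\end{cor}

\begin{rmk}\label{error}
The proof of \cite[Theorem~3.3]{JS} breaks down at the end of its Case~2, in the step meant to exclude $b=\sum_i\lambda_i<1$. In the notation used there, $0<t<1$ and $\lambda=(tb\|T\|+1)^{-1}$. The coefficient of $T$ in
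\[
\lambda\bigl(tbT+(1-t)K\bigr)+(1-\lambda)\frac{T}{\|T\|}
\]
is taken to be $\lambda tb-(1-\lambda)/\|T\|=0$. The correct coefficient is $\lambda tb+(1-\lambda)/\|T\|=2\lambda tb>0$, so the intended contradiction does not arise. The proof of \cite[Theorem~3.6]{JS} depends on the same step. The result on $\K(\ell_1)$ in \cite[Example~3.8]{JS} does not.
\end{rmk}

We end with a case that can be checked by hand. It rests on the equality case of Clarkson's inequality for $p=4$, and it uses none of the results proved above.

\begin{eg}\label{four}
On real $\ell_4$, let $c_n=2^{-n/4}$ and
\[
Ax=8^{-1/4}(c_1x_0+x_1,\ c_1x_0-x_1,\ c_2x_0+x_2,\ c_2x_0-x_2,\ \dots).
\]
Then (A) and (B) cannot both hold for $T=4A$.
\end{eg}

\begin{proof}
Since $(s+t)^4+(s-t)^4=8(s^4+t^4)-6(s^2-t^2)^2$ and $\sum_{n\ge1}c_n^4=1$, we have
\[
\|Ax\|^4=\|x\|^4-\frac34\sum_{n\ge1}\bigl(c_n^2x_0^2-x_n^2\bigr)^2.
\]
So $\|A\|=1$, and $\|Ax\|=\|x\|$ for every $x=(1,\pm c_1,\pm c_2,\dots)$, whatever the signs. Also $\|Ax\|=\|x\|/\sqrt2$ when $x_0=0$. Thus $\|T\|_e\le2\sqrt2<3=\|T\|-1$.

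If (A) and (B) held, there would be a compact $K$ with $\|K\|\le1$ and $\|4A-K\|=3$. For each $x=(1,\pm c_1,\pm c_2,\dots)$ we would have
\[
4\|x\|=\|4Ax\|\le\|Kx\|+\|(4A-K)x\|\le\|x\|+3\|x\|,
\]
and so $Kx=Ax$ by strict convexity. Subtracting two such vectors that differ only in the $n$th sign gives $Ke_n=Ae_n$. Hence $\|Ke_n\|=1/\sqrt2$ for all $n\ge1$, which contradicts the compactness of $K$.
\end{proof}

\end{document}
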